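# Wall-crossing in geometric invariant theory without the slice theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Thaddeus's description of how a GIT quotient changes across a wall, in every characteristic. The main step is to cut out a closed orbit by invariant sections of powers of one line bundle. These sections serve as homogeneous coordinates, and the exceptional loci, their normal bundles and the common blow-up can be read off from them. We use no master space, slice theorem, Białynicki-Birula decomposition or instability stratification.

## 1. Statements and background

Let $k$ be an algebraically closed field and $G$ a reductive group. Let $X$ be an irreducible $G$-variety, projective over an affine variety. As in [T, §3], let $L_\pm$ be ample linearizations such that, along the segment joining them, the semistable set is constant on each side of an interior rational point $L_0$. Replacing the three by positive powers changes no quotient, and lets us write
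$$L_\pm=L_0\otimes M^{\pm1}.$$

Write $X_0^{ss}$ and $X_\pm^{ss}$ for the semistable sets, and $\pi:X_0^{ss}\to Q$ and $X_\pm^{ss}\to Q_\pm$ for their quotients. With reduced structures, put
$$X^\pm=X_0^{ss}\setminus X_\mp^{ss},\qquad X^0=X^+\cap X^-,\qquad E_\pm=X^\pm/\!/G(L_\pm),\qquad Z=X^0/\!/G(L_0).$$

Fix a sufficiently divisible $d>0$. Let $J\subset\mathcal O_Q$ be the base ideal of the sections $\xi_+\xi_-$ of $\mathcal O_Q(2d)$, where $\xi_\pm\in H^0(X,L_\pm^d)^G$.

**Theorem 1** ([T, (3.3), (3.5)]). *There are inclusions $X_\pm^{ss}\subset X_0^{ss}$, and they induce projective morphisms $f_\pm:Q_\pm\to Q$. Suppose both $Q_\pm$ are nonempty.*

*(a) The $f_\pm$ are birational. If the images of $E_\pm$ in $Q_\pm$ have codimension at least $2$, then $Q_-\dashrightarrow Q_+$ is a flip with respect to $\mathcal O_{Q_+}(1)$. That is, the $f_\pm$ are small, and this $f_+$-ample class corresponds to an $f_-$-antiample $\mathbb Q$-Cartier class.*

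*(b) The blow-ups of $Q$ along $J$, and of $Q_\pm$ along $J\mathcal O_{Q_\pm}$, are all naturally isomorphic to the component of $Q_-\times_QQ_+$ dominating $Q$.*

*(c) Let $\mathcal I^\pm$ be the base ideal of $H^0(X,L_\mp^d)^G$. If $G$ is linearly reductive, then $J$ is the sheaf of invariants of $\mathcal I^++\mathcal I^-$, and $J\mathcal O_{Q_\pm}$ is that of $\mathcal I^\pm$.*

This differs from the wording of [T] in three details. Section 6 shows that the literal wording is false in each case.

The next theorem collects the results that [T] calls the heart of the paper.

**Theorem 2** ([T, (4.7), (4.8), (5.6), (5.9)]). *Let $x\in X^0$ be a smooth point of $X$. Suppose its orbit $O$ is closed in $X_0^{ss}$ and its stabilizer group scheme $H$ is isomorphic to $\mathbb G_m$. Then $H$ acts on $M_x$ with a nonzero weight $m$. Choose the isomorphism so that $m>0$. Let*
$$a_1,\dots,a_r>0,\qquad -b_1,\dots,-b_s<0$$
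*be the nonzero weights of $N_x=T_xX/T_xO$. The following hold over a neighbourhood of $q=\pi(x)$.*

*(a) The schemes $X^\pm$, $X^0$ and $Z$ are smooth, and $Z\subset Q$ and $E_\pm\subset Q_\pm$ are closed subschemes. The maps $E_\pm\to Z$ are étale locally trivial, with fibres $\mathbb P(a_1,\dots,a_r)$ and $\mathbb P(b_1,\dots,b_s)$.*

*(b) Suppose all $a_i$ and $b_j$ equal $w$, and put $N^\pm=N_{X^0/X^\pm}$. There are natural isomorphisms $E_\pm\cong N^\pm/\!/G(L_\pm)$ and*
$$\mathrm{Bl}_{E_-}Q_-\cong\mathrm{Bl}_ZQ\cong\mathrm{Bl}_{E_+}Q_+\cong Q_-\times_QQ_+.$$

*(c) Suppose some linearization $L$ has weight $1$ at $x$. Then the fibrations in (a) are Zariski locally trivial. In case (b), $N^\pm\otimes L^{\mp w}$ descends to a vector bundle $W^\pm$ on $Z$, and naturally*
$$E_\pm\cong\mathbb P(W^\pm),\qquad N_{E_\pm/Q_\pm}\cong f_\pm^*W^\mp(-1).$$

In [T, §4] the original $L_\pm$ have coprime weights at $x$, which implies the hypothesis of (c). Since the isomorphisms are natural, they glue wherever the hypotheses hold.

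For completeness, Section 5 also proves the finite chamber decomposition [T, (2.3), (2.4)].

### Previous proofs

Brion and Procesi [BP] treated torus actions. For reductive groups I know of three approaches.

- Thaddeus [T] reduces to $\mathbb G_m$ through the master space $\mathbb P(L_+\oplus L_-)/\!/G$. He uses Luna's slice theorem [Lu] to obtain the Białynicki-Birula decomposition [BB], and transfers the result back with Kempf's descent lemma. The étale statements need a second use of the slice theorem, and (5.9) is only sketched.
- Dolgachev and Hu [DH] independently identified the fibres of $f_\pm$ for smooth complex projective $X$. They use the instability stratification and the Białynicki-Birula decomposition.
- The shortest route applies the slice theorem directly at $x$. It was proposed by Walter (see [DH, §0.4]) and appears in [Re] and [La, §4.2]. It gives an étale local model. Zariski local triviality and the natural identifications then need further arguments.

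### What is new

The contribution is the proof of Theorem 2. It rests on one principle: an $H$-invariant vector in the fibre of an equivariant sheaf extends to an invariant section near $O$. In characteristic $0$ this is just complete reducibility. Together with Krull's intersection theorem, it gives coordinates on a *Zariski* neighbourhood. In the étale case the only extra step is to adjoin one eigenvalue of a matrix.

One argument thus covers both §4 and §5 of [T]. It gives a complete proof of (5.9), and it removes Hypothesis (5.2) on the characteristic.

In characteristic $p$ the principle needs a short trace argument (Lemma 2). Like Luna's proof, this uses a transversal to the orbit and Zariski's main theorem, but it does not compare quotients. For a general exactness theorem of this kind, see [AHR, Theorem 9.3].

Lifting cotangent vectors to homogeneous functions is classical for torus actions [BB]. The graded-ring view of flips is due to Reid and Thaddeus [T, §1]; see also [Y]. Sections 2 and 5 streamline known ideas, and are included so that no result of [T] is assumed.

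### Standard facts

Besides basic algebraic geometry, we use the following facts, valid in every characteristic [GIT, Chapter 1 and its appendix].

- **(G1)** The invariants of a finitely generated $G$-algebra are finitely generated, and their formation commutes with flat base change.
- **(G2)** Given two disjoint closed $G$-stable subsets of an affine $G$-scheme of finite type, some invariant function is $1$ on the first and $0$ on the second.
- **(G3)** For ample $L$, the map $X^{ss}(L)\to\operatorname{Proj}\bigoplus_nH^0(X,L^n)^G$ is a good quotient. In particular it depends only on the open set $X^{ss}(L)$. For divisible $n$, the sheaf $\mathcal O(n)$ pulls back to $L^n$.

Section 5 also uses the Hilbert–Mumford criterion.

## 2. Proof of Theorem 1

Define a $\mathbb Z$-graded sheaf of algebras on $Q$ by $\mathcal R_n=(\pi_*M^n)^G$. Over an affine open set of $Q$, with affine preimage $U$, its sections are
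$$R_n=H^0(U,M^n)^G.$$
The ring $R=\bigoplus R_n$ is a finitely generated domain.

**Lemma 1.** *We have $X_\pm^{ss}\subset X_0^{ss}$. In $U$, the sets $X^+$ and $X^-$ are the zero sets of $R_{<0}$ and $R_{>0}$ respectively. Moreover*
$$Q_\pm=\operatorname{Proj}_Q\bigoplus_{n\ge0}\mathcal R_{\pm n}.$$

*Proof.* The bigraded section ring of two ample bundles is finitely generated. So we may choose finitely many bihomogeneous generators of $\bigoplus_{i,j\ge0}H^0(X,L_-^iL_+^j)^G$. Call $(j-i)/(i+j)$ the slope of a nonzero bidegree.

A point $y\in X_+^{ss}$ is semistable for $L_0M^t$ for all small rational $t>0$. Hence, among the generators not vanishing at $y$, one has slope $>0$ and one has slope $\le0$. A monomial in these two has slope $0$, so $y\in X_0^{ss}$.

The other assertions are local on $Q$, so take $U=\{\sigma\ne0\}$ with $\sigma\in H^0(X,L_0^c)^G$. Then
$$R_n=\bigcup_j\sigma^{-j}H^0(X,L_0^{cj}M^n)^G.$$
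So a point of $U$ lies in $X_+^{ss}$ exactly when some element of some $R_n$ with $n>0$ is nonzero there. That is, $U\cap X_+^{ss}=U^{ss}(M)$, and (G3) gives its quotient. The other sign is symmetric. ∎

Now suppose both $Q_\pm$ are nonempty. For divisible $d_0$, the sections $H^0(X,L_\pm^{d_0})^G$ embed $Q_\pm$ in a projective space over $Q$. Trivialize $\mathcal O_Q(d_0)$ locally. By Serre's theorem, the monomials of degree $n$ in these sections span $R_{\pm nd_0}$ over $R_0$ for $n\gg0$. So for sufficiently divisible $d$,
$$R_{\pm nd}=(R_{\pm d})^n,\qquad J=R_dR_{-d}\ne0,$$
and $\mathcal I^\pm$ is the base ideal of $R_{\mp d}$.

On the chart $\{\xi\ne0\}$ of $Q_+$, where $\xi\in R_d$, the ideal $J\mathcal O_{Q_+}$ is generated by $\xi R_{-d}$. Its zero set is therefore the image of $E_+$. The same holds for $Q_-$.

**(a)** Where a product $\xi\eta$ with $\xi\in R_d$ and $\eta\in R_{-d}$ is invertible, the three semistable sets coincide. So the $f_\pm$ are isomorphisms over the dense open set $Q\setminus V(J)$.

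By Lemma 1, $M^{\pm d}$ descends to a relatively ample line bundle on $Q_\pm$. Hence $L_+^d=L_0^dM^d$ descends to a relatively antiample bundle on $Q_-$, and to $\mathcal O(d)$ on $Q_+$. These two bundles agree over $Q\setminus V(J)$. Under the codimension hypothesis they agree in codimension one, so the map is a flip.

**(b)** The surjections $R_{-nd}\otimes_{R_0}R_{nd}\to J^n$ give a closed immersion
$$\mathrm{Bl}_JQ=\operatorname{Proj}\bigoplus_nJ^n\ \hookrightarrow\ \operatorname{Proj}\bigoplus_n\mathcal R_{-nd}\otimes\mathcal R_{nd}=Q_-\times_QQ_+.$$
The source is integral and contains $Q\setminus V(J)$, so it is the dominating component. In particular it maps to $Q_\pm$. The universal property of blowing up now gives maps in both directions between $\mathrm{Bl}_JQ$ and $\mathrm{Bl}_{J\mathcal O_{Q_\pm}}Q_\pm$. They are inverse on a dense open set, hence inverse.

**(c)** On $U$ we have $\mathcal I^\pm=R_{\mp d}\cdot H^0(U,M^{\pm d})$, and the Reynolds operator maps this onto $J$. On $\{\xi\ne0\}\subset U$, the ideal $\mathcal I^+$ is generated by the invariants $\xi R_{-d}$, so the Reynolds operator maps it onto $J\mathcal O_{Q_+}$. The other sign is symmetric. ∎

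## 3. Extending invariants from the orbit

Assume the hypotheses of Theorem 2. Replace $Q$ by an affine neighbourhood of $q$, with preimage $U=\operatorname{Spec}A$. To *shrink* means to invert an element of $A^G$ not vanishing at $q$. By (G2), shrinking can remove any closed $G$-stable set disjoint from $O$. In particular, we may assume $U$ is smooth.

**Lemma 2.** *After shrinking, taking invariants is exact on equivariant $A$-modules.*

*Proof.* In characteristic $0$ this is complete reducibility. Suppose the characteristic is $p>0$.

Choose $H$-eigenfunctions vanishing at $x$ whose differentials restrict to a basis of $T_x^*O$. Let $\Sigma\subset U$ be their zero scheme, and put $Y=(G\times\Sigma)/H$. For an equivariant $A$-module $F$ we have
$$(k[Y]\otimes_AF)^G=(k[\Sigma]\otimes_AF)^H.$$
This functor of $F$ preserves surjections, since $H=\mathbb G_m$.

The action map $Y\to U$ is étale along the closed orbit $O'=(G\times\{x\})/H$, which it maps isomorphically onto $O$. After inverting an invariant on $Y$, we may assume the map is étale everywhere.

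Let $C$ be the integral closure of $A$ in $k[Y]$. It is finite over $A$, and $Y$ is open in $\bar Y=\operatorname{Spec}C$ by Zariski's main theorem. The preimage of $O$ in $\bar Y$ is a finite union of closed orbits. By (G2), choose $e\in C^G$ equal to $1$ on $O'$, and to $0$ on the other such orbits and on $\bar Y\setminus Y$.

Since $A$ is normal, there is an equivariant trace map $\operatorname{Tr}:C\to A$. The number $\operatorname{Tr}(e)(x)$ is the sum, with multiplicities, of the values of $e$ over $x$. Only one point contributes, and the map is étale there, so the sum is $1$. Shrink so that $\operatorname{Tr}(e)$ is a unit.

Now let $F\to F'$ be surjective and let $\xi\in F'^G$. Since $C_e=k[Y]_e$, the element $e^{p^\nu}\otimes\xi$ lifts to $(C\otimes_AF)^G$ for large $\nu$. Applying $\operatorname{Tr}\otimes1$ shows that
$$\operatorname{Tr}(e^{p^\nu})\,\xi=\operatorname{Tr}(e)^{p^\nu}\xi$$
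lifts to $F^G$. Hence so does $\xi$. ∎

Let $F$ be an equivariant coherent sheaf on $U$, with fibre $F(x)$. Applying the lemma to $F\to F|_O$, where $O=G/H$, gives the principle we need:
$$H^0(U,F)^G\longrightarrow F(x)^H\quad\text{is surjective.}\tag{1}$$

For example, a line bundle of weight $0$ at $x$ has an invariant section that is nonzero at $x$. It therefore becomes equivariantly trivial after shrinking. Every element of $R_1$ vanishes at $x\in X^0$, so $m\ne0$.

**Lemma 3.** *After replacing $(Q,q)$ by an affine étale neighbourhood, $U$ carries an equivariant line bundle $L$ of weight $1$ at $x$.*

*Proof.* Since $k[G]\to k[H]$ is surjective, some finite-dimensional $G$-module $V$ contains a line of $H$-weight $1$. By (1), an $H$-equivariant projection onto this line extends to an equivariant map $\theta:U\to\operatorname{End}V$.

The characteristic polynomial $P(\tau)$ of $\theta$ has coefficients in $A^G$, and it has the simple root $1$ at $q$. Pass to the étale neighbourhood
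$$\operatorname{Spec}A^G[\tau,1/P'(\tau)]/(P(\tau)),$$
pointed at $(q,1)$. There $\tau$ is everywhere a simple eigenvalue of $\theta$. Its eigenlines form $L$. ∎

This base change preserves the smoothness of $U$, the closed orbit with its stabilizer and normal space, and the conclusion of Lemma 2. It commutes with forming $R$, $Q_\pm$, $X^\pm$, $X^0$, $E_\pm$ and $Z$. Under the hypothesis of Theorem 2(c), we make no base change.

## 4. Coordinates, and the proof of Theorem 2

Let $L$ have weight $1$ at $x$, and shrink so that $M\cong L^m$. Put
$$B=\bigoplus_{n\in\mathbb Z}H^0(U,L^n),\qquad S=B^G.$$
Then $R_n=S_{mn}$, so Lemma 1 holds with $S$ in place of $R$.

Let $I_O$ be the ideal of $O$. The fibre of $I_O\otimes L^n$ at $x$ is $N_x^*\otimes L_x^n$. Its $H$-invariants are dual to the part of $N_x$ of weight $n$. So (1) gives sections
$$u_i\in S_{a_i},\qquad v_j\in S_{-b_j},\qquad z_l\in S_0$$
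that vanish on $O$ and whose differentials at $x$ form a basis of $N_x^*$.

**Lemma 4.** *After shrinking, the following hold.*

1. *The sections $u,v,z$ form a regular sequence in $S$, in any order.*
2. *$S_{>0}\subset(u)$ and $S_{<0}\subset(v)$.*
3. *$X^+$, $X^-$ and $X^0$ are the zero schemes of $v$, of $u$ and of $(u,v)$, and are smooth. Also $Z=\operatorname{Spec}S/(u,v)$, and $Z$ is smooth.*
4. *$S/(v)=\mathcal O(Z)[u_1,\dots,u_r]$ and $S/(u)=\mathcal O(Z)[v_1,\dots,v_s]$ are polynomial rings.*

*Proof.* By the Jacobian criterion we may shrink so that every subset $\Phi$ of these sections cuts out a smooth subscheme of $U$ of codimension $|\Phi|$. We may also arrange that all of them together cut out exactly $O$. Lemma 2 gives
$$S/\Phi S=(B/\Phi B)^G\subset B/\Phi B.\tag{2}$$
The sections form a regular sequence in $B$, in any order, so (2) proves part 1.

Let $\mathfrak n=(u,v,z)\subset S$. By (2), $S/\mathfrak n=\bigoplus_n(L_x^n)^H=k$. So each $S/\mathfrak n^c$ is spanned by monomials in $u,v,z$. A monomial of negative degree involves some $v_j$, and hence
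$$S_{<0}\subset(v)+\mathfrak n^c\quad\text{for all }c.$$
By Krull's intersection theorem, the finitely generated graded module $(S_{<0})/(v)$ is killed by an element outside $\mathfrak n$. It is then killed by the degree-zero component of that element, which does not vanish at $q$. Invert this component, and do the same for $u$. This proves part 2.

Part 3 now follows from Lemma 1 and (2). For the smoothness of $Z$ near $q$, note that its maximal ideal at $q$ is generated by the regular sequence $z$.

By part 2, $S/(v)$ is nonnegatively graded, has degree-zero part $\mathcal O(Z)$, and is generated over it by the $u_i$. Suppose the $u_i$ satisfied a nonzero polynomial relation. Its terms of lowest total degree would give a relation in the associated graded ring of $B/(v)$ along $(u)$. But $u$ is a regular sequence, so that ring is a polynomial ring over $B/(u,v)$, which contains $\mathcal O(Z)$. This contradiction proves part 4. ∎

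We now read off Theorem 2. By symmetry it suffices to treat the sign $+$.

**The fibrations.** By (2) and Lemma 4,
$$E_+=\operatorname{Proj}S/(v)=Z\times\mathbb P(a_1,\dots,a_r).$$
Smoothness and being a closed immersion can be checked étale locally. This proves (a) and the first assertion of (c).

From now on assume that all $a_i$ and $b_j$ equal $w$.

**The blow-ups.** By Lemma 4, $S_n=\sum_iu_iS_{n-w}$ for $n>0$. So $S_{nw}$ is spanned over $S_0$ by the monomials of degree $n$ in $u$. Likewise $S_{-nw}$ is spanned by those in $v$. This has four consequences.

- The ideal of $Z$ in $S_0$ is $I_Z=(u_iv_j)_{i,j}$, and $J=S_{md}S_{-md}$ is a power of $I_Z$.
- The charts $V_i=\operatorname{Spec}S[u_i^{-1}]_0$ cover $Q_+$.
- On $V_i$, the ideal of $E_+$ is generated by the regular sequence $u_iv_1,\dots,u_iv_s$. Hence $I_{E_+}=I_Z\mathcal O_{Q_+}$.
- The $v_j$ embed $Q_-$ in $Q\times\mathbb P^{s-1}$.

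If $Q_+$ or $Q_-$ is empty, then $I_Z=0$, and the three blow-ups and the fibre product are all empty. Otherwise, the equalities of ideals descend from the étale neighbourhood, and Theorem 1(b) identifies the three blow-ups with the dominating component of $Q_-\times_QQ_+$.

We must show that this component is the whole fibre product, as a scheme. This too can be checked étale locally. Over $V_i$, the fibre product is a closed subscheme of $V_i\times\mathbb P^{s-1}$ on which
$$(u_iv_j)\,t_l=(u_iv_l)\,t_j\qquad\text{for all }j,l.$$
Since $u_iv_1,\dots,u_iv_s$ is a regular sequence, these equations define $\mathrm{Bl}_{E_+}V_i$. So the fibre product is a closed subscheme of this blow-up, and it contains the complement of the exceptional divisor. That complement is schematically dense, so the two are equal.

**The identification of $E_+$.** Let $n\ge0$ be a multiple of $w$, and put $c=mn/w$. By (2) and Lemma 4, $H^0(X^+,M^n)^G$ consists of the forms of degree $c$ in $u$ over $\mathcal O(Z)$. Each of its elements therefore vanishes to order at least $c$ along $X^0$. Taking the term of order $c$ gives a map
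$$H^0(X^+,M^n)^G\longrightarrow H^0\big(X^0,\operatorname{Sym}^c(N^+)^*\otimes M^n\big)^G.\tag{3}$$
It is bijective, because the $du_i$ form an invariant frame of $(N^+)^*\otimes L^w$.

The target of (3) is all of $H^0(N^+,M^n)^G$. Indeed, $S/(u,v)$ lies in degree zero, so the other symmetric powers contribute no invariants.

The definition of (3) involves neither $L$ nor the coordinates. The order of vanishing and the bijectivity can be checked étale locally. So (3) is defined and bijective over a Zariski neighbourhood of $q$ in the original $Q$. It is multiplicative, and taking Proj gives the natural isomorphism $E_+\cong N^+/\!/G(L_+)$. This completes (b).

**The normal bundle.** Now assume the hypothesis of (c). The invariant frames $du$ and $dv$ show that $N^\pm\otimes L^{\mp w}$ is the pullback of its sheaf of invariants $W^\pm$, a vector bundle on $Z$. The map (3), with $L$ in place of $M$, gives $S/(v)=\operatorname{Sym}(W^+)^*$. Hence $E_+=\mathbb P(W^+)$. Its bundle $\mathcal O(1)$ is the restriction of the descent $\mathcal L$ of $L^w$ to $Q_+$.

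The $v_j$ generate the $\mathcal O(Z)$-module $S_{-w}/I_ZS_{-w}$, and they map to a basis of its quotient $(S/(u))_{-w}=(W^-)^*$. These two modules are therefore equal. So the multiplication map $S_{-w}\otimes_{S_0}\mathcal L\to I_{E_+}$ restricts on $E_+$ to a natural map
$$f_+^*(W^-)^*(1)\longrightarrow I_{E_+}/I_{E_+}^2.$$
On $V_i$ it sends the basis $(v_j\otimes u_i)_j$ to the basis $(u_iv_j)_j$, so it is an isomorphism. Dualizing completes (c). ∎

## 5. Finitely many chambers

Let $\mathrm{NS}^G$ be the group of linearizations modulo deformation in connected families. The following argument uses the subdivision of cocharacters into cones, due to Hu (see [DH, 1.3.8]). Other proofs of finiteness are in [DH] and [S], and [Re] gives a finer fan structure.

**Theorem 3.** *Let $X$ be projective. There are finitely many linear forms $\ell_i$ on $\mathrm{NS}^G_{\mathbb Q}$ such that, for each $y\in X$, the set of ample $L$ with $y\in X^{ss}(L)$ is defined by a subset of the inequalities $\ell_i\ge0$.*

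*Proof.* For a cocharacter $\lambda$, let $\mu^L(y,\lambda)$ be its weight on the fibre of $L$ at $y_\lambda=\lim_{t\to0}\lambda(t)y$. The Hilbert–Mumford criterion [GIT, Theorem 2.1] says that, for ample $L$, the point $y$ is semistable if and only if $\mu^L(y,\lambda)\ge0$ for all $\lambda$.

Fix a maximal torus $T$ and one equivariant embedding $X\subset\mathbb P(V)$. The hyperplanes on which two distinct weights of $V$ agree cut the real cocharacter space of $T$ into finitely many closed rational cones $\gamma$ of full dimension. Let $\Lambda$ be a finite set of cocharacters containing generators of each cone.

The interior of $\gamma$ totally orders the weights of $V$. Let $y_\gamma$ be the $T$-fixed point given by the lowest nonzero weight component of $y$. For $\lambda\in\gamma$, this component survives in $y_\lambda$. So $y_\gamma$ lies in $\overline{Ty_\lambda}$, a connected set fixed pointwise by $\lambda$. Thus, for every $L$, the number $\mu^L(y,\lambda)$ is the weight of $\lambda$ at $y_\gamma$, and it is linear in $\lambda\in\gamma$.

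Every cocharacter is conjugate into $T$. Hence $y$ is semistable if and only if $\mu^L(gy,\lambda)\ge0$ for all $g\in G$ and $\lambda\in\Lambda$. As a function of $L$, this number depends only on $\lambda$ and on the connected component of $X^\lambda$ containing $(gy)_\lambda$. There are finitely many such functions. They are additive in $L$ and constant in connected families. ∎

This gives [T, (2.3), (2.4)] as follows. The nonzero $\ell_i$ define finitely many walls, which cut the ample cone into convex chambers. On each chamber the semistable set and the quotient are constant, and $\mathcal O(1)$, being the descent of $L$, is linear in $L$.

If $L_0$ is ample and lies in the closure of the chamber of $L$, then $X^{ss}(L)\subset X^{ss}(L_0)$. This inclusion induces a morphism of the projective quotients.

Finally, the $G$-effective cone is a finite union of cones that are polyhedral in the ample cone. It is convex, since invariant sections can be multiplied. So it is locally polyhedral in the ample cone.

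## 6. The wording of [T, (3.3), (3.5)]

These examples are not used above. They explain the three differences between Theorem 1 and the wording of [T]. In each case Theorem 1 states what the argument of [T] establishes.

**Smallness.** Statement (3.3) assumes only that the $f_\pm$ are small. Its proof invokes (1.6), which uses the codimension of $E_\pm$.

The weaker assumption does not suffice. Let $\mathfrak a$ be the ideal of a plane in the three-dimensional quadric cone, and let $\mathbb G_m$ act on $X=\operatorname{Spec}\bigoplus_{n\in\mathbb Z}\mathfrak a^{|n|}t^n$. Then $Q_+$ and $Q_-$ are the same small resolution, and the identity map is not a flip.

**Normalization.** The pullback identity in (3.5) needs $L_+L_-=L_0^2$. Take $k[u,v]$ with degrees $1,-1$, and linearizations of weights $2,-1$. The invariants of $\mathcal I^++\mathcal I^-$ form the ideal $(uv)^d$, while those of $\mathcal I^-$ on $Q_-$ form $(uv)^{2d}$.

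Without the normalization, the computation in Section 2 gives powers of $J$ and of $J\mathcal O_{Q_\pm}$. So the blow-ups are unaffected.

**Invariants in characteristic $p$.** The proof of (3.5) blows up ideals on the master space, and these give $J$. If $G$ is not linearly reductive, $K=(\mathcal I^++\mathcal I^-)^G$ can have a different blow-up.

Let $G=\mathbb G_m\times\mathbb Z/p$ act on $k[u_0,u_1,v_0,v_1,e_0,e_1]$, with degrees $1,1,-1,-1,0,0$ and with $\mathbb Z/p$ acting by $e_i\mapsto e_i+u_iv_i$. Put
$$c=u_0v_0,\qquad\alpha=u_1/u_0,\qquad\beta=v_1/v_0,\qquad h=\alpha\beta e_0-e_1.$$
Then $K$ contains $c^d$ and $c^dh$.

The dominating component has a chart $\operatorname{Spec}D$, where $D$ is generated by the invariants of $k[\alpha,c,c\beta,e_0,e_1]$ and those of $k[\beta,c,c\alpha,e_0,e_1]$. An invariant of either polynomial ring has no linear term in $e_1$. To see this, compare the coefficients of the monomial $\alpha\cdot(c\beta)$, respectively $\beta\cdot(c\alpha)$. Hence $h\notin D$.

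The ring $D'=k[c,\alpha,\beta,e_0,e_1]$ is integral over $D$, and $KD'=c^dD'$. If $KD$ were invertible, it would therefore be generated by $c^d$, forcing $h\in D$. So the dominating component is not the blow-up of $K$.

## References

[AHR] J. Alper, J. Hall, D. Rydh, *The étale local structure of algebraic stacks*, arXiv:1912.06162.

[BB] A. Białynicki-Birula, *Some theorems on actions of algebraic groups*, Ann. of Math. 98 (1973), 480–497.

[BP] M. Brion, C. Procesi, *Action d'un tore dans une variété projective*, Progr. Math. 92, Birkhäuser, 1990, 509–539.

[DH] I. Dolgachev, Y. Hu, *Variation of geometric invariant theory quotients*, Publ. Math. IHÉS 87 (1998), 5–56. Numbering follows arXiv:alg-geom/9402008.

[GIT] D. Mumford, J. Fogarty, F. Kirwan, *Geometric Invariant Theory*, 3rd ed., Springer, 1994.

[La] R. Laza, *GIT and moduli with a twist*, arXiv:1111.3032.

[Lu] D. Luna, *Slices étales*, Mém. Soc. Math. France 33 (1973), 81–105.

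[Re] N. Ressayre, *The GIT-equivalence for G-line bundles*, Geom. Dedicata 81 (2000), 295–324.

[S] A. Schmitt, *A simple proof for the finiteness of GIT-quotients*, Proc. Amer. Math. Soc. 131 (2003), 359–362.

[T] M. Thaddeus, *Geometric invariant theory and flips*, J. Amer. Math. Soc. 9 (1996), 691–723. Statements and numbering follow arXiv:alg-geom/9405004.

[Y] W.-K. Yeung, *Weight truncation for wall-crossings in birational cobordisms*, arXiv:2001.10431.
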